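\documentclass[11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Exact Stability Thresholds and Drift Instabilities of Spike Patterns for a Bulk-Membrane Coupled Gierer-Meinhardt Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of Gomez, Ward and Wei, in which a Gierer-Meinhardt system on the boundary of a planar domain exchanges inhibitor with a diffusing bulk. Their theory is formal and treats only the $\cO(1)$ eigenvalues. We prove that multi-spike steady states exist, and we determine their $\cO(\eps^2)$ eigenvalues, which were left open. In any smooth simply connected domain, for a fast inhibitor and a wide class of exponents, a nondegenerate pattern is linearly stable exactly when it locally minimizes an explicit reduced energy. For the disk we reduce this criterion to one inequality, for every number $N$ of spikes, every coupling strength and every bulk diffusivity. If $N$ is even, the competition threshold is unique and is the true stability threshold. If $N\ge3$ is odd, a drift instability always occurs strictly earlier. In the well-mixed limit the threshold is explicit. Finally, small outward bulges of the disk at the spikes were proposed as a stabilizing mechanism. We prove that they make the pattern unstable to slow rotation, whereas inward dents pin it stably.
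\end{abstract}

\section{Introduction}\label{sec:intro}

Turing \cite{turing} showed that reacting substances with unequal diffusivities can organize themselves in space. In the model of Gierer and Meinhardt \cite{gm}, an activator of small diffusivity $\eps^2$ concentrates into spikes. Two parts of the spectrum decide whether such a pattern persists. The large, $\cO(1)$, eigenvalues control the spike heights and solve a nonlocal eigenvalue problem (NLEP). The small, $\cO(\eps^2)$, eigenvalues control the spike positions.

Both parts are understood for the classical 1-D model. Iron, Ward and Wei \cite{iww} found that on an interval the small eigenvalues set the stability threshold, and that they cross zero simultaneously. Rigorous theories were given by Wei and Winter \cite{ww} and, for periodic patterns, by van der Ploeg and Doelman \cite{vpd}. The scalar NLEP, studied for special exponents in \cite{wei,nec}, was recently classified by Chi, Kong and Wei \cite{ckw}. For fractional diffusion, two-spike solutions are treated rigorously in \cite{gwy}.

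Models of cell signalling couple reactions on a membrane to diffusion in the enclosed bulk. Gomez, Ward and Wei \cite{gww} introduced a Gierer-Meinhardt model of this kind. They constructed spike equilibria formally, derived an NLEP, and computed its Hopf and competition thresholds numerically for the disk and for a well-mixed bulk. On numerical evidence they also proposed that outward bulges at the spikes improve stability. They listed the small eigenvalues as an open problem. Later work includes global existence and numerics for bulk-surface Gierer-Meinhardt systems \cite{brk}, formal spot dynamics for a coupled Brusselator \cite{gomez}, and the formal dynamics and the existence of pulses in a wave-pinning model \cite{wat1,wat2}. We know of no previous result on the small eigenvalues of the model in \cite{gww}, and hence of no proof that any of its spike patterns is stable.

Our aim is to settle this problem. Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected, with perimeter $L$ and boundary arclength $\sigma$. The model is
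\begin{subequations}\label{model}
\begin{gather}
u_t=\eps^2u_{\sigma\sigma}-u+u^p/v^q,\qquad
\tau_sv_t=D_vv_{\sigma\sigma}-(1+K)v+KV+\eps^{-1}u^m/v^s\quad\text{on }\partial\Omega,\\
\tau_bV_t=D_b\Delta V-V\quad\text{in }\Omega,\qquad D_b\partial_nV+KV=Kv\quad\text{on }\partial\Omega,
\end{gather}
\end{subequations}
with $D_v,D_b,K,\tau_s,\tau_b>0$. We assume
\begin{equation}
p>1,\quad q>0,\quad m>1,\quad s\ge0,\qquad r\equiv\gamma m-s>1,\quad\text{where}\quad\gamma\equiv\frac q{p-1}.
\end{equation}
The stability analysis of \cite{gww} is restricted to $s=0$. We call a steady state \emph{stable} if all eigenvalues of its linearization have negative real part. For the disk and the well-mixed limit we also allow the algebraically simple zero eigenvalue due to rotation. A steady state is \emph{unstable} if some eigenvalue has positive real part. All such statements refer to sufficiently small $\eps$, with the other parameters fixed.

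In \S\ref{sec:gen} we construct exact steady states in a general domain and characterize their stability by the Hessian of a reduced energy (Proposition \ref{p:crit}). In \S\ref{sec:sym} we find the sign of this Hessian for symmetric patterns. Our main result, Proposition \ref{p:disk}, shows that the competition threshold of \cite{gww} is the exact stability boundary for even $N$, and overestimates it for every odd $N\ge3$. In \S\ref{sec:pert} we show that the patterns at outward bulges considered in \cite[Prop.~4.1]{gww} are unstable (Proposition \ref{p:bulge}). Remaining questions are collected in \S\ref{sec:disc}, and three technical steps are proved in the appendices.

\section{Spike Equilibria and Their Spectrum: General Theory}\label{sec:gen}

\subsection{Construction of $N$-Spike Equilibria}

We use Lyapunov-Schmidt reduction, in the spirit of \cite{ww}. Let $w$ be the positive, even, decaying solution of $w''-w+w^p=0$. Put $\omega_m=\int w^m$ and $\cL_0=\partial_y^2-1+pw^{p-1}$. It is standard that $\ker\cL_0$ is spanned by $w'$, that $\cL_0$ has a single positive eigenvalue $\nu_0$, with a positive even eigenfunction, and that
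\begin{equation}\label{wid}
\cL_0w=(p-1)w^p,\qquad \frac q{p+1}\int w^{p+1}=2\gamma\int (w')^2 .
\end{equation}

The linear inhibitor problem
\[
-D_v\psi''+(1+\tau_s\lambda)\psi+K(\psi-\eta)=f,\qquad D_b\Delta\eta=(1+\tau_b\lambda)\eta,\qquad D_b\partial_n\eta=K(\psi-\eta)
\]
is associated with the form
\begin{equation}\label{form}
E_\lambda(\psi,\eta)=\int_{\partial\Omega}\Bigl(D_v|\psi'|^2+(1+\tau_s\lambda)|\psi|^2+K|\psi-\eta|^2\Bigr)+\int_\Omega\Bigl(D_b|\nabla\eta|^2+(1+\tau_b\lambda)|\eta|^2\Bigr).
\end{equation}
Its real part is coercive if $\re\lambda\ge0$ or $|\lambda|$ is small. For such $\lambda$ we write $\psi=\cG^\lambda f$, with symmetric kernel $G^\lambda(\sigma,\zeta)$, and we put $G=G^0$. The maximum principle gives $G>0$. By Appendix \ref{app:G}, $G^\lambda$ is $C^2$ off the diagonal, and near the diagonal
\begin{equation}\label{reg}
G^\lambda(\sigma,\zeta)=-\frac{|\sigma-\zeta|}{2D_v}+\text{a $C^2$ function},
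\end{equation}
with analytic dependence on $\lambda$. On the diagonal, derivatives of $G$ always mean those of the $C^2$ part.

For distinct points $\sigma_j$ and strengths $S_j>0$, define the reduced energy
\begin{equation}\label{W}
W=\frac12\sum_{i,j=1}^NG(\sigma_i,\sigma_j)S_iS_j-\frac r{r+1}\sum_{i=1}^NS_iv_i,\qquad v_i\equiv(S_i/\omega_m)^{1/r}.
\end{equation}
Its critical points are the solutions of
\begin{equation}\label{alg}
v_i=\sum_jG(\sigma_i,\sigma_j)S_j,\qquad \beta_i\equiv\sum_jG_\sigma(\sigma_i,\sigma_j)S_j=0,
\end{equation}
which is the algebraic system derived formally in \cite[Prop.~2.1]{gww}. Let $\mathbb G^\lambda=(G^\lambda(\sigma_i,\sigma_j))$. At a critical point the blocks of the Hessian are
\begin{equation}\label{hess}
\begin{aligned}
W_{SS}&=\mathbb G^0-\diag\bigl(v_i/(rS_i)\bigr),&(W_{S\sigma}\mathbf a)_i&=\sum_jS_j[a_iG_\sigma+a_jG_\zeta](\sigma_i,\sigma_j),\\
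(W_{\sigma S}\mathbf T)_i&=S_i\sum_jG_\sigma(\sigma_i,\sigma_j)T_j,\quad&(W_{\sigma\sigma}\mathbf a)_i&=S_i\sum_jS_j[a_iG_{\sigma\sigma}+a_jG_{\sigma\zeta}](\sigma_i,\sigma_j).
\end{aligned}
\end{equation}
When $W_{SS}$ is invertible we set $\cM=W_{\sigma\sigma}-W_{\sigma S}W_{SS}^{-1}W_{S\sigma}$.

Let $y_j=(\sigma-\sigma_j)/\eps$. Let $\vartheta_j$ be translates to $\sigma_j$ of a fixed even cutoff, equal to one near $\sigma_j$ and with disjoint supports. To a configuration satisfying the first equation of \eqref{alg} we attach
\[
\bar u=\sum_j\vartheta_jv_j^\gamma w(y_j),\qquad \bar v=\sum_jS_jG(\cdot,\sigma_j).
\]
We use the norms $\|\phi\|=\|\phi\|_\infty+\eps^{-1}\|\phi\|_{L^1}$ and $\|(\phi,\psi)\|=\|\phi\|+\|\psi\|_\infty$. After eliminating the bulk, the linearization of \eqref{model} about $(u,v)$ is
\[
\cT_\lambda(\phi,\psi)=\begin{pmatrix}\eps^2\phi''-(1+\lambda)\phi+pu^{p-1}v^{-q}\phi-qu^pv^{-q-1}\psi\\[2pt]
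\psi-\cG^\lambda\bigl[\eps^{-1}(mu^{m-1}v^{-s}\phi-su^mv^{-s-1}\psi)\bigr]\end{pmatrix}.
\]
With $\phi\approx v_j^\gamma\phi_j(y_j)$ and $\psi(\sigma_j)\approx v_j\psi_j$, its limit is the NLEP
\begin{equation}\label{nlep}
\cL_0\phi_i-qw^p\psi_i=\lambda\phi_i,\qquad
v_i\psi_i=\sum_jG^\lambda(\sigma_i,\sigma_j)S_j\Bigl(\frac m{\omega_m}\int w^{m-1}\phi_j-s\psi_j\Bigr).
\end{equation}
For $s=0$ this is the NLEP of \cite{gww}. The following estimate is proved in Appendix \ref{app:lin}.

\begin{lemma}\label{l:lin}
Let $\eps\to0$ along a sequence on which the configuration, $\lambda$, $\tau_s$ and $\tau_b$ converge, with $\re\lim\lambda\ge0$. Suppose that $u\ge0$ and $\|(u-\bar u,v-\bar v)\|\to0$.

(a) If the limiting problem \eqref{nlep} has only the zero solution, then $\cT_\lambda^{-1}$ exists for small $\eps$ and is uniformly bounded.

(b) Suppose that $\lambda\to0$, that $W_{SS}$ is invertible, and that $\|Z_j-v_j^\gamma\vartheta_jw'(y_j)\|\to0$. Then for small $\eps$ the problem
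\[
\cT_\lambda(\phi,\psi)=\Bigl(f_1+\sum_je_jZ_j,\ f_2\Bigr),\qquad\int Z_j\phi=0\quad(1\le j\le N),
\]
has a unique solution $(\phi,\psi,\mathbf e)$, and $\|(\phi,\psi)\|+|\mathbf e|\le C\|(f_1,f_2)\|$.
\end{lemma}

Fix a critical point at which $W_{SS}$ and $\cM$ are invertible. For nearby positions, the first equation of \eqref{alg} determines the $S_j$. Since $G$ is Lipschitz, the map
\[
\mathcal N(u,v)=\bigl(\eps^2u''-u+u_+^pv^{-q},\ v-\cG^0[\eps^{-1}u_+^mv^{-s}]\bigr)
\]
satisfies $\|\mathcal N(\bar u,\bar v)\|=\cO(\eps)$. Since $p,m>1$, its nonlinear terms are $C^1$ near $(\bar u,\bar v)$, uniformly in $\eps$. Take $Z_j=v_j^\gamma\vartheta_jw'(y_j)$. Lemma \ref{l:lin}(b) and the contraction principle give a solution of $\mathcal N(u,v)=(\sum e_jZ_j,0)$ within $\cO(\eps)$ of $(\bar u,\bar v)$, depending continuously on the positions.

By \eqref{reg}, $v'$ is bounded and
\begin{equation}\label{vprime}
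v'(\sigma_j+\eps y)\to\beta_j-\frac{S_j}{D_v\omega_m}\int_0^yw^m .
\end{equation}
Multiply the activator equation by $\vartheta_ju'$ and integrate by parts. On the support of $\vartheta_j'$ both $u$ and $\eps u'$ are $\cO(\eps)$, so
\[
e_j\Bigl(v_j^{2\gamma}\int(w')^2+o(1)\Bigr)=\frac q{p+1}\int\vartheta_ju_+^{p+1}v^{-q-1}v'\,d\sigma+\cO(\eps^2).
\]
The last term of \eqref{vprime} is odd. Hence \eqref{wid} gives $e_j/\eps=2\gamma\beta_j/v_j+o(1)$, uniformly in the positions. The map from the positions to $(S_j\beta_j)_j$ has Jacobian $\cM$ at the critical point. By Brouwer degree, $\mathbf e$ vanishes at positions converging to the critical ones.

We also need a symmetric version. Call a critical point \emph{dihedral} if the $S_j$ are equal and $\Omega$ is invariant under the dihedral group of a regular $N$-gon with vertices at the spikes. For $N=1$ this means one reflection. We then work with invariant functions. In \eqref{nlep} with $\lambda=0$ the $\phi_j$ are even and the $\psi_j$ are equal, so $\phi_j=\gamma\psi_jw$ and $\psi_j=r\psi_j$. Only the zero solution remains. Lemma \ref{l:lin}(a), restricted to invariant functions, and the contraction principle now solve $\mathcal N=0$ directly.

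In both cases $u>0$ by the maximum principle. Outside fixed bounded intervals in the variables $y_j$ we have $\eps^2u''\ge u/4$, and comparison gives
\begin{equation}\label{decay}
u+\eps|u'|+\eps^2|u''|\le C\sum_je^{-|y_j|/2}.
\end{equation}
We have proved the following.

\begin{prop}\label{p:ex}
Consider a critical point of $W$ that is dihedral, or at which $W_{SS}$ and $\cM$ are invertible. For small $\eps$, \eqref{model} has a positive steady state satisfying \eqref{decay} and $\|(u-\bar u,v-\bar v)\|=\cO(\eps)$, where the underlying configurations converge to the critical point.
\end{prop}

\subsection{The Small Eigenvalues}

Let $(u,v)$ be this steady state, and suppose that $W_{SS}$ is invertible. Take $Z_j=\eps\vartheta_ju'$. The conclusion of Lemma \ref{l:lin}(b) then holds on a disk $|\lambda|\le\lambda_*$ independent of $\eps$, uniformly for bounded $\tau_s,\tau_b$.

Given $\mathbf a\in\mathbb C^N$, put $a(\sigma)=\sum a_j\vartheta_j$ and $F=\eps^{-1}u^mv^{-s}$. Differentiating the activator equation gives
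\[
\cT_\lambda(au',av')=(-\lambda au'-f_1,\,-f_2),\qquad f_1=-\eps^2(2a'u''+a''u'),\qquad f_2=\cG^\lambda[aF']-av'.
\]
By \eqref{decay}, $f_1$ is exponentially small. An integration by parts gives
\[
f_2(\sigma)=-\int\bigl[a(\zeta)G^\lambda_\zeta(\sigma,\zeta)+a(\sigma)G_\sigma(\sigma,\zeta)\bigr]F(\zeta)\,d\zeta-\cG^\lambda[a'F].
\]
The singular part of the bracket is $(a(\zeta)-a(\sigma))\operatorname{sgn}(\sigma-\zeta)/(2D_v)$. It is Lipschitz, and it vanishes when $\sigma$ and $\zeta$ are near the same spike. Thus $\|f_2\|_{C^1}\le C|\mathbf a|$. As $(\eps,\lambda)\to0$, comparison with \eqref{hess} shows that, locally uniformly in $y$,
\begin{equation}\label{f2}
f_2(\sigma_i+\eps y)\to-(W_{S\sigma}\mathbf a)_i,\qquad f_2'(\sigma_i+\eps y)\to-(W_{\sigma\sigma}\mathbf a)_i/S_i .
\end{equation}

Let $(\phi,\psi,\mathbf e)$ solve the problem in Lemma \ref{l:lin}(b) with these data, and write $\mathbf e=\eps B_\eps(\lambda)\mathbf a$. The matrix $B_\eps$ is analytic in $\lambda$, and
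\[
\cT_\lambda(au'+\phi,\,av'+\psi)=\Bigl(\sum_j(e_j-\lambda a_j/\eps)Z_j,\ 0\Bigr).
\]
Every eigenfunction has this form, since the orthogonality conditions determine $\mathbf a$. The eigenvalues in $|\lambda|<\lambda_*$ are therefore the zeros of
\begin{equation}\label{det}
\det\bigl(\lambda I-\eps^2B_\eps(\lambda)\bigr).
\end{equation}
This is an analytic Schur complement reduction, so it preserves algebraic multiplicities \cite{gs}.

To find $B_\eps$, multiply the equation for $\phi$ by $\vartheta_ju'$ and integrate by parts. The term containing $\lambda$ vanishes by orthogonality. Up to exponentially small terms,
\begin{equation}\label{solv}
e_j\,\eps\int\vartheta_j^2(u')^2\,d\sigma=q\int\vartheta_j\Bigl[u^pv^{-q-1}v'\phi+\frac{u^{p+1}}{p+1}\bigl(v^{-q-1}\psi\bigr)'\Bigr]d\sigma .
\end{equation}
Since $\cG^\lambda$ maps $L^1$ into $W^{1,\infty}$, we have $\|\psi\|_{C^1}\le C|\mathbf a|$. The right side of \eqref{solv} is thus $\cO(\eps|\mathbf a|)$. Hence $B_\eps$ is bounded on $|\lambda|\le\lambda_*$, and all zeros of \eqref{det} there are $\cO(\eps^2)$.

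Now let $(\eps,\lambda)\to0$ and pass to the limit as in Appendix \ref{app:lin}. We get $\cL_0\phi_j=qw^p\psi_j$ with $\phi_j\perp w'$, so $\phi_j=\gamma\psi_jw$. The source in the equation for $\psi$ has an even inner profile of mass $T_j=rS_j\psi_j$ at $\sigma_j$. Evaluating that equation at the spikes and using \eqref{f2} gives $W_{SS}\mathbf T=W_{S\sigma}\mathbf a$. Differentiating it gives
\[
\psi'(\sigma_j+\eps y)\to\frac{(W_{\sigma S}\mathbf T-W_{\sigma\sigma}\mathbf a)_j}{S_j}+\text{(odd in $y$)}=-\frac{(\cM\mathbf a)_j}{S_j}+\text{(odd in $y$)}.
\]
Since $\beta_j=0$, the limit \eqref{vprime} is odd, and the terms of \eqref{solv} containing $v'$ contribute $o(\eps)$. By \eqref{wid}, $B_\eps\to-2\gamma\diag(S_jv_j)^{-1}\cM$. Hurwitz's theorem in the variable $\lambda/\eps^2$ proves the following.

\begin{prop}\label{p:small}
If $W_{SS}$ is invertible, the steady state of Proposition \ref{p:ex} has exactly $N$ eigenvalues in $|\lambda|<\lambda_*$, counted with multiplicity. After division by $\eps^2$ they converge to the eigenvalues of $-2\gamma\diag(S_jv_j)^{-1}\cM$. These limits are real and independent of $\tau_s$ and $\tau_b$, and their signs are opposite to those of the eigenvalues of $\cM$.
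\end{prop}

\subsection{The Large Eigenvalues and a Stability Criterion}

Consider an eigenfunction with $\re\lambda\ge0$. Testing the inhibitor equations and using $s\ge0$, coercivity and \eqref{decay}, we find $\|\psi\|_\infty\le C\eps^{-1/2}\|\phi\|_{L^2}$. Hence $\|u^p\psi\|_{L^2}\le C\|\phi\|_{L^2}$. Testing the activator equation then bounds $|\lambda|$ independently of $\eps$, $\tau_s$ and $\tau_b$. By Lemma \ref{l:lin}(a), every limit of such eigenvalues is an eigenvalue of \eqref{nlep}.

Conversely, let $\lambda_0$ be an eigenvalue of \eqref{nlep} with $\re\lambda_0>0$. It is isolated, by analytic Fredholm theory. Suppose that $\cT_\lambda$ were invertible on a small disk about $\lambda_0$ for a sequence $\eps\to0$. Lemma \ref{l:lin}(a) bounds the inverse on the boundary circle, and the maximum modulus principle bounds it at $\lambda_0$. But cutting off the NLEP eigenfunction gives pairs of norm one with $\cT_{\lambda_0}(\phi,\psi)\to0$, a contradiction. So $\lambda_0$ is a limit of true eigenvalues.

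For real $\lambda\ge0$ the matrix $\mathcal E^\lambda=\diag(v_i)^{-1}\mathbb G^\lambda\diag(S_i)$ is similar to a positive definite matrix. Let $\chi(\lambda)>0$ be its least eigenvalue. Then $r\chi(0)-1$ has the sign of the least eigenvalue of $W_{SS}$. Problem \eqref{nlep} has a nonzero solution whenever
\[
(\mathcal F(\lambda)-s)\chi(\lambda)=1,\qquad\mathcal F(\lambda)\equiv\frac{mq}{\omega_m}\int w^{m-1}(\cL_0-\lambda)^{-1}w^p .
\]
The left side equals $r\chi(0)$ at $\lambda=0$ and tends to $+\infty$ as $\lambda\uparrow\nu_0$. A negative eigenvalue of $W_{SS}$ therefore implies instability.

Suppose instead that $W_{SS}$ is positive definite. We show that there are no eigenvalues with $\re\lambda\ge0$ and $|\lambda|\ge\lambda_*$ under the following condition.

\medskip\noindent\textbf{(T)} \emph{Either $m\ge(p-1)/2$ and $\tau_s,\tau_b<\tau_0$, where $\tau_0>0$ is small and depends on the other parameters but not on $\eps$; or $(p,q,m,s)=(3,1,3,0)$ and $\tau_s,\tau_b<1/3$.}

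\medskip
For the first case we use \cite[Cor.~1]{ckw}: if $p,m>1$, $m\ge(p-1)/2$ and $\Theta>1$, then the operator $\phi\mapsto\cL_0\phi-\Theta(p-1)\omega_m^{-1}w^p\int w^{m-1}\phi$ on even functions has its spectrum in $\re\lambda<0$. If no $\tau_0$ existed, letting $\eps,\tau_s,\tau_b\to0$ would give a solution of \eqref{nlep} with $G^\lambda=G$, $\re\lambda\ge0$ and $\lambda\ne0$. Its odd part solves $\cL_0\phi=\lambda\phi$ and so vanishes. Diagonalizing $\mathcal E^0$ gives the scalar operators above with $\Theta=\gamma m\chi/(1+s\chi)$, where $\chi$ is an eigenvalue of $\mathcal E^0$. Since $r\chi>1$ we have $\Theta>1$, a contradiction.

In the second case we use $\cL_0w^2=3w^2$, as in \cite{nec,gww}. For a solution of \eqref{nlep} with $\re\lambda\ge0$ and $\lambda\ne0$, put $T_j=S_j\int w^2\phi_j$. Then $\mathbf T\ne0$, since otherwise each $\phi_j$ would be a multiple of $w^2$ orthogonal to $w^2$. Testing with $w^2$ and using $\int w^5=\frac32\int w^3$ gives $(1-\lambda/3)v_iT_i/(rS_i)=(\mathbb G^\lambda\mathbf T)_i$. Normalize $\sum v_i|T_i|^2/(rS_i)=1$, and let $\tau=\max(\tau_s,\tau_b)$. We have $E_\lambda=E_0+\lambda E'$ with $0\le E'\le\tau E_0$, so the spectral theorem gives
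\[
1-\frac\lambda3=\mathbf T^*\mathbb G^\lambda\mathbf T=\int_{[0,\tau]}\frac{d\nu(x)}{1+\lambda x}.
\]
Here $\nu\ge0$ has mass greater than one because $W_{SS}>0$. For real $\lambda\ge0$ the right side exceeds $(1+\lambda/3)^{-1}\ge1-\lambda/3$, which is impossible. For nonreal $\lambda$, the imaginary and real parts give $\int x|1+\lambda x|^{-2}d\nu=\frac13$ and $\int|1+\lambda x|^{-2}d\nu=1-\frac23\re\lambda\le1$. This contradicts $\tau<1/3$.

Together with Proposition \ref{p:small}, these facts prove the general criterion.

\begin{prop}\label{p:crit}
Consider a steady state from Proposition \ref{p:ex}.

(a) It is unstable for all $\tau_s,\tau_b$ if $W_{SS}$ has a negative eigenvalue, or if $W_{SS}$ is positive definite and $\cM$ has a negative eigenvalue.

(b) If the Hessian of $W$ is positive definite, it is stable under (T). It is also stable for any other time constants and exponents for which \eqref{nlep} has no eigenvalue $\lambda\neq0$ with $\re\lambda\ge0$.
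\end{prop}

In all later statements, (T) may likewise be replaced by this condition on \eqref{nlep}.

\section{Symmetric $N$-Spike Patterns: Exact Stability Thresholds}\label{sec:sym}

Let $\Omega$ be the disk of radius $R$, and place $N$ equal spikes at spacing $\ell=L/N$. The Green's function depends only on $\sigma-\zeta$. By separation of variables \cite{gww},
\begin{equation}\label{g}
G(\sigma)=\frac1L\sum_{n\in\mathbb Z}g\Bigl(\frac nR\Bigr)e^{in\sigma/R},\qquad
\frac1{g(\xi)}=D_v\xi^2+1+\frac{K\Lambda(\xi)}{K+\Lambda(\xi)},\qquad
\Lambda(\xi)=\frac{I'_{R|\xi|}(\omega R)}{\omega I_{R|\xi|}(\omega R)},
\end{equation}
where $\omega=D_b^{-1/2}$ and $I_\nu$ is the modified Bessel function.

The key fact is that $G$ is a positive mixture of uncoupled Green's functions. In Appendix \ref{app:G} we find a finite positive measure $\rho$ on $(0,\infty)$, not concentrated at one point, such that
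\begin{equation}\label{mix}
g(\xi)=\int\frac{d\rho(t)}{\xi^2+t},\qquad G=\int\Gamma_t\,d\rho(t),\qquad\Gamma_t(\sigma)\equiv\sum_{j\in\mathbb Z}\frac{e^{-\sqrt t\,|\sigma+jL|}}{2\sqrt t}.
\end{equation}

\subsection{The Small Eigenvalues for the Disk}

For $0\le k<N$ put $\alpha=\pi k/N$ and
\[
\mu_k=\sum_{j=0}^{N-1}G(j\ell)\cos2j\alpha,\qquad b_k=-\sum_{j=1}^{N-1}G'(j\ell)\sin2j\alpha,\qquad c_k=\sum_{j=1}^{N-1}G''(j\ell)(1-\cos2j\alpha).
\]
The strength $S>0$ defined by $\mu_0S=(S/\omega_m)^{1/r}$ gives a dihedral critical point. A symmetric steady state therefore exists for all parameter values. The matrices \eqref{hess} are circulant, and on the $k$-th Fourier mode the Hessian is
\begin{equation}\label{block}
\begin{pmatrix}\mu_k-\mu_0/r&-iSb_k\\ iSb_k&S^2c_k\end{pmatrix}.
\end{equation}
The modes $k$ and $N-k$ are conjugate, and $b_0=c_0=0$. The competition thresholds of \cite{gww} are the roots of $r\mu_k=\mu_0$.

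Insert \eqref{mix} and sum the geometric series. With $z=\ell\sqrt t/2$ and $\Delta=\sinh^2z+\sin^2\alpha$, we obtain
\begin{equation}\label{abc}
\mu_k=\frac\ell4\int\frac{\sinh z\cosh z}{z\Delta}\,d\rho,\qquad
b_k=\frac12\int\frac{\sin\alpha\cos\alpha}\Delta\,d\rho,\qquad
c_k=\frac1\ell\int\frac{z\coth z\,\sin^2\alpha}\Delta\,d\rho .
\end{equation}
In particular $c_k>0$ for $k\ne0$, and we may define
\begin{equation}
d_k=\mu_k-b_k^2/c_k .
\end{equation}
Away from the competition thresholds, Proposition \ref{p:small} shows that the small eigenvalues are the rotational eigenvalue $0$ and
\begin{equation}\label{lamk}
\lambda_k=-2\gamma\eps^2\,\frac{c_k}{\mu_0}\,\frac{rd_k-\mu_0}{r\mu_k-\mu_0}+o(\eps^2),\qquad k=1,\dots,N-1 .
\end{equation}

To compare the modes, write $d_k=\min_y(\mu_k-2yb_k+y^2c_k)$ and substitute $y=\frac12\ell\kappa\cot\alpha$. By \eqref{abc},
\begin{equation}\label{dk}
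d_k=\min_{0\le\kappa\le1}\int Q_\kappa(z)\,\frac{\ell\coth z}{4z}\,d\rho,\qquad
Q_\kappa(z)=\tanh^2z+\frac{\cos^2\alpha}{\Delta}(\kappa z-\tanh z)^2 .
\end{equation}
The minimizer lies in $[0,1]$ because it is a weighted mean of $z^{-1}\tanh z$. The formula also holds for $k=N/2$, where $b_k=0$.

The factor $\cos^2\alpha/\Delta$ decreases strictly on $0<\alpha\le\pi/2$. Also $\kappa z-\tanh z$ has at most one positive zero, while $\rho$ is not a point mass. Hence $d_k$ decreases strictly for $1\le k\le N/2$. By \eqref{abc} so does $\mu_k$. Only the mode $k_*=\lfloor N/2\rfloor$ can therefore decide stability, and \eqref{abc} gives
\begin{equation}\label{parity}
d_{k_*}=\mu_{k_*}\quad(N\text{ even}),\qquad d_{k_*}<\mu_{k_*}\quad(N\ge3\text{ odd}).
\end{equation}

\subsection{Stability Thresholds for the Disk}

The measure $\rho$ depends on $D_v$, but this dependence can be controlled. Let $\mathcal J[G]$ be a fixed real linear combination of $G(0)$ and of values of $G,G',G''$ away from $L\mathbb Z$. Put $J(t)=\mathcal J[\Gamma_t]$. For two values $D_1<D_2$ of $D_v$, \eqref{g} gives $g_1-g_2=(D_2-D_1)\xi^2g_1g_2$. We also have
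\[
\frac{\xi^2}{(\xi^2+t)(\xi^2+t')}=\frac1{t-t'}\Bigl(\frac t{\xi^2+t}-\frac{t'}{\xi^2+t'}\Bigr).
\]
It follows that
\begin{equation}\label{mono}
\mathcal J[G_1]-\mathcal J[G_2]=(D_2-D_1)\iint\frac{tJ(t)-t'J(t')}{t-t'}\,d\rho_1(t)\,d\rho_2(t'),
\end{equation}
where the quotient is a derivative on $t=t'$. We may apply $\mathcal J$ under the integral because the measures are finite and $\partial_t(t\Gamma_t)$ is bounded uniformly in $t$, as are its $\sigma$-derivatives away from $L\mathbb Z$. Thus $\mathcal J[G]$ decreases strictly with $D_v$ whenever $tJ(t)$ increases strictly.

Take $\mathcal J=\mu_k-2yb_k+y^2c_k-\mu_0/r$, with $y$ as above. Then
\begin{equation}\label{tJ}
\ell\,tJ(t)=z\coth z\,\bigl(Q_\kappa(z)-1/r\bigr).
\end{equation}
Appendix \ref{app:ineq} shows that this increases strictly if $\kappa=0$. It does so for all $\kappa\in[0,1]$ if $\cos^2\alpha\le\min(\frac14,1-\frac1r)$. Hence $r\mu_k-\mu_0$ decreases strictly with $D_v$. For odd $N\ge3$ and $k=k_*$ we have $\cos^2\alpha=\sin^2(\pi/2N)\le\frac14$. Minimizing over $\kappa$ then shows that $rd_{k_*}-\mu_0$ decreases strictly whenever $r\cos^2(\pi/2N)\ge1$.

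Both functions change sign. As $D_v\to\infty$ we have $d_{k_*}\le\mu_{k_*}\to0$, while $\mu_0\ge g(0)/\ell$. As $D_v\to0$ we have $\mu_0\to\infty$, since $g\ge(D_v\xi^2+1+K)^{-1}$, while \eqref{dk} gives
\[
0\le\mu_0-\mu_{k_*}\le\mu_0-d_{k_*}\le\int\frac{\ell\,d\rho}{2z\sinh2z}\le\frac1\ell\int\frac{d\rho}t=\frac{g(0)}\ell .
\]

Finally we read off the spectrum. If $rd_{k_*}>\mu_0$, then $W_{SS}>0$ and all the leading terms in \eqref{lamk} are negative. If $rd_{k_*}<\mu_0<r\mu_{k_*}$, then $W_{SS}>0$ but $\re\lambda_{k_*}>0$. If $r\mu_{k_*}<\mu_0$, then $W_{SS}$ has a negative eigenvalue. With \eqref{parity} and \S\ref{sec:gen}, this proves our main result.

\begin{prop}\label{p:disk}
Consider the symmetric $N$-spike steady state on a disk, for arbitrary $R,K,D_b>0$. For $N=1$ it is stable under (T). For $N\ge2$ the equation $r\mu_{k_*}=\mu_0$ has exactly one root $D_v=D_N^c$, which is the lowest competition threshold, and the following hold.

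(a) If $N$ is even, the state is stable under (T) for $D_v<D_N^c$, and unstable for $D_v>D_N^c$.

(b) If $N$ is odd and $D_v\ne D_N^c$, the state is stable under (T) when $rd_{k_*}>\mu_0$, and unstable when $rd_{k_*}<\mu_0$. It has an unstable small eigenvalue for all $D_v$ in an interval immediately below $D_N^c$.

(c) If $N$ is odd and $r\cos^2(\pi/2N)\ge1$, then $rd_{k_*}=\mu_0$ has exactly one root $D_N^\star$, and $D_N^\star<D_N^c$. The stable and unstable cases in (b) are $D_v<D_N^\star$ and $D_v>D_N^\star$, respectively.

The instability statements hold for all $\tau_s,\tau_b$.
\end{prop}

The condition in (c) holds for every odd $N\ge3$ once $r\ge4/3$. It therefore covers both exponent sets used in \cite{gww}, namely $(2,1,2,0)$ with $r=2$ and $(3,1,3,0)$ with $r=3/2$.

\subsection{Loss and Recovery of Stability}

Some restriction on $r$ is needed in (c). Take $N=3$, fix $R$ and $D_b$, and let $K,D_v\to0$. Then
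\[
\mu_0-d_1=3G(\ell)+G'(\ell)^2/G''(\ell),\qquad\mu_0\sim1/(2\sqrt{D_v}).
\]
Write $G=\tilde G+K^2\Psi$, where $\tilde G$ has symbol $\tilde g=(D_v\xi^2+1+K)^{-1}$ and $\Psi$ has symbol $\tilde gg/(K+\Lambda)$. The three factors of the latter are uniformly bounded Stieltjes functions of $\xi^2$ (Appendix \ref{app:G}). Its $j$-th derivative is therefore $\cO(|\xi|^{-j})$ uniformly. After four summations by parts, dominated convergence gives $\Psi\to\Psi_0$ in $C^2$ near $\ell$, where $\Psi_0$ has symbol $1/\Lambda$. This is again a positive mixture of the $\Gamma_t$, so $\Psi_0>0$, $\Psi_0'<0$ and $\Psi_0''>0$ at $\ell=L/3$.

For small $K$ choose small $D_1<D_2$ such that $\tilde G(\ell)=K^2D_v^2$ at $D_v=D_1$ and $\tilde G(\ell)=K^2D_v^{3/4}$ at $D_v=D_2$. This is possible because $\tilde G(\ell)\sim e^{-\ell\sqrt{(1+K)/D_v}}/(2\sqrt{D_v})$. Both values are asymptotic to $D_0=\ell^2/(2\log K)^2$. Using $\tilde G''=(1+K)\tilde G/D_v$ and $(\tilde G')^2\le\tilde G\tilde G''$, we find
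\[
\frac{1-d_1/\mu_0}{2K^2\sqrt{D_0}}\ \longrightarrow\
\begin{cases}3\Psi_0(\ell)+\Psi_0'(\ell)^2/\Psi_0''(\ell),&D_v=D_1,\\ 3\Psi_0(\ell),&D_v=D_2.\end{cases}
\]
Thus $d_1/\mu_0\in(0,1)$ is larger at $D_2$ than at $D_1$. Choosing $1/r$ between the two values proves the following.

\begin{prop}\label{p:reent}
For every disk, every $D_b$ and all small $K$, there are exponents $(2,q,2,0)$ and values $D_1<D_2$ such that the symmetric three-spike state is unstable at $D_v=D_1$ and stable under (T) at $D_v=D_2$.
\end{prop}

\subsection{The Well-Mixed Limit}

In the well-mixed model $V$ is spatially constant and $\tau_bV_t=-V+(K/A)\int(v-V)\,d\sigma$, where $A=|\Omega|$. The arguments of \S\ref{sec:gen} apply with $\eta$ constant in \eqref{form}, and with the dihedral group acting on arclength. As computed in \cite{gww},
\[
G=\frac{\Gamma_t}{D_v}+\frac{K^2}{(1+K)\,[(1+K)A+KL]},\qquad t=\frac{1+K}{D_v}.
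\]
The constant affects only $\mu_0$. There is now a single value of $z$ in \eqref{dk}, and the choice $\kappa=z^{-1}\tanh z$ gives $d_k=\ell\tanh z/(4zD_v)$ for every $k\ne0$. Hence $rd_k>\mu_0$ is equivalent to
\begin{equation}\label{wm}
z\,(r\tanh z-\coth z)>\frac{K^2L}{(1+K)A+KL},\qquad z=\frac L{2N}\sqrt{\frac{1+K}{D_v}} .
\end{equation}
The left side is $(r-1)z\tanh z-2z/\sinh2z$, which increases from $-1$ to $\infty$. So equality holds at a unique $z_\star$, independent of $N$. The competition threshold $D_N^c$ is obtained on replacing $\tanh z$ in \eqref{wm} by $\sinh z\cosh z/\Delta$ with $k=k_*$. It is unique by the case $\kappa=0$ of \eqref{tJ}. This gives the following.

\begin{prop}\label{p:wm}
In the well-mixed model with $N\ge2$, for every $r>1$, the symmetric state is stable under (T) if
\[
D_v<D_N^\star\equiv\frac{(1+K)L^2}{4N^2z_\star^2},
\]
and unstable if $D_v>D_N^\star$ and $D_v\ne D_N^c$. We have $D_N^\star=D_N^c$ for even $N$ and $D_N^\star<D_N^c$ for odd $N$.
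\end{prop}

For example, take $r=3/2$, $L=2\pi$, $A=\pi$, $N=3$, and the sample point $(K,D_v)=(1,0.9)$ of \cite[Table 1(c)]{gww}. The right side of \eqref{wm} is $1/2$. The left side is about $0.44$, and its competition counterpart is about $0.53$. This pattern lies below the competition threshold and is nevertheless unstable.

\section{The Effect of Boundary Perturbations on Drift Instabilities}\label{sec:pert}

In this section $z=\varrho e^{i\theta}$ is the complex coordinate in the plane. Let $M\ge2$ be a multiple of $N\ge1$, and consider
\[
\Omega_\delta=\{\varrho<1+\delta\cos M\theta\}.
\]
Equal spikes at $\theta=2\pi j/N$ form a dihedral critical point. They sit at outward bulges if $\delta>0$ and at inward dents if $\delta<0$. The shift of the competition threshold for $M=N$ is the subject of \cite[\S4]{gww}. The deformation also moves the rotational eigenvalue away from zero, and we now determine in which direction.

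Let $L_\delta$ be the perimeter, and slide the spikes to $\sigma_j=L_\delta(\theta_0/2\pi+j/N)$. Define
\begin{equation}\label{var}
N\mu_0(\theta_0,\delta)\equiv\sum_{i,j}G(\sigma_i,\sigma_j)=\max_{v,V}\Bigl\{2\sum_jv(\sigma_j)-E_0(v,V)\Bigr\}.
\end{equation}
Pull this problem back to the unit disk by a smooth family of diffeomorphisms that traverse $\partial\Omega_\delta$ at constant speed, starting from $\theta=0$. On the circle, their $\delta$-derivative at $\delta=0$ is $(\cos M\theta-iM^{-1}\sin M\theta)e^{i\theta}$. We choose the family so that in the disk this derivative is
\[
X=\frac{M-1}{2M}\,z^{M+1}+\frac{M+1}{2M}\,\bar z^{\,M-1}.
\]
Since $L_\delta=2\pi+\cO(\delta^2)$, the boundary integral in $E_0$ has no first variation. The bulk integral has first variation
\[
\dot E=\int\bigl[V^2\operatorname{div}X-8D_b\re(X_{\bar z}V_z^2)\bigr]=\frac{M^2-1}M\,\re\int\bigl[z^MV^2-4D_b\,\bar z^{\,M-2}V_z^2\bigr].
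\]
By \eqref{var}, $N\partial_\delta\mu_0=-\dot E$ at $\delta=0$, evaluated at the maximizer
\[
V=\sum_{n\in N\mathbb Z}V_nI_n(\omega\varrho)e^{in(\theta-\theta_0)},\qquad V_n=V_{-n}=\frac{NKg(n)}{2\pi(K+\Lambda(n))I_n(\omega)}>0 .
\]
We use $\partial_z[I_n(\omega\varrho)e^{in\theta}]=\frac\omega2I_{n-1}(\omega\varrho)e^{i(n-1)\theta}$, $I_{-n}=I_n$ and $D_b\omega^2=1$. Integration in $\theta$ gives $\partial_\delta\mu_0=C_{N,M}\cos M\theta_0$, where
\begin{equation}\label{C}
C_{N,M}=\frac{2\pi(M^2-1)}{MN}\sum_{n\in N\mathbb Z}V_nV_{n+M}\int_0^1\varrho^{M-1}\bigl[I_{n+1}I_{n+M-1}-\varrho^2I_nI_{n+M}\bigr]d\varrho ,
\end{equation}
and the Bessel functions have argument $\omega\varrho$.

The Tur\'an-type inequality $I_n^2>I_{n-1}I_{n+1}$ holds for positive argument and $n\ge0$ \cite{tn}, and hence for all integers $n$. Thus $I_{n+1}/I_n$ decreases with $n$, and $I_{n+1}I_{n+M-1}>I_nI_{n+M}$. Every term of \eqref{C} is positive, so $C_{N,M}>0$ for all $K$, $D_b$ and $D_v$.

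By Appendix \ref{app:G}, the expansion of $\mu_0$ in $\delta$ may be differentiated twice in $\theta_0$. At $\theta_0=0$ the Hessian of $W$ is still block circulant. The blocks with $k\ne0$ differ from \eqref{block} by $\cO(\delta)$. By reflection symmetry the block $k=0$ is diagonal, with entries $(1-1/r)\mu_0$ and
\[
\tfrac12S^2\partial_{\theta_0}^2\mu_0=-\tfrac12S^2M^2C_{N,M}\,\delta+\cO(\delta^2).
\]
These estimates are uniform for $D_v$ in compact intervals. Propositions \ref{p:small} and \ref{p:crit} now yield the following.

\begin{prop}\label{p:bulge}
Fix $K,D_b>0$ and a compact interval of values $D_v>0$, and let $|\delta|$ be small. If $W_{SS}$ is invertible, the symmetric $N$-spike state on $\Omega_\delta$ has an eigenvalue $\lambda_{\rm rot}$ with
\[
\lim_{\eps\to0}\frac{\lambda_{\rm rot}}{\eps^2}=\frac{\gamma M^2C_{N,M}}{\mu_0}\,\delta+\cO(\delta^2),\qquad C_{N,M}>0 .
\]

(a) Spikes at outward bulges ($\delta>0$) are unstable for all $\tau_s,\tau_b$. The only possible exception is a value of $D_v$ exactly at the competition threshold of $\Omega_\delta$, where the least eigenvalue of $W_{SS}$ is zero.

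(b) Fix $D_v$, and suppose that $N=1$ or that $rd_{k_*}>\mu_0$ on the disk. For all sufficiently small $\delta<0$, spikes at the inward dents are stable under (T), with no zero eigenvalue.
\end{prop}

Part (a) does not contradict the numerically supported claim of \cite[Prop.~4.1]{gww} that a bulge raises the competition threshold. It shows that the bulged pattern is unstable on both sides of that threshold. In particular, two spikes at the ends of a slightly elongated disk are unstable, whereas two spikes on its flatter sides are stable under (T) for each fixed $D_v<D_2^c$.

\section{Discussion}\label{sec:disc}

We have justified the spike construction and the NLEP of \cite{gww}, extended the NLEP to $s>0$, and determined the small eigenvalues. For the disk and the well-mixed limit, the stability regions given by the NLEP need no correction when $N$ is even. When $N\ge3$ is odd they must be intersected with the region $rd_{k_*}>\mu_0$. In the well-mixed limit all the $d_k$ coincide, which reflects the simultaneous crossing known for the classical model \cite{iww}. Any finite bulk diffusivity separates them. It also lets the spikes sense the shape of the domain, and on a nearly circular membrane it selects dents over bulges.

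Several questions remain. We have not located the Hopf thresholds outside (T), or treated the single value $D_v=D_N^c$ for odd $N$. We have not decided the sign of the shift in the competition threshold proposed in \cite{gww}. Proposition \ref{p:reent} shows that a restriction on $r$ is necessary for a unique threshold when $N=3$, but we do not claim that ours is optimal. Finally, Proposition \ref{p:crit} reduces the search for stable asymmetric patterns to finding other local minima of $W$.

\appendix

\section{Properties of the Membrane Green's Function}\label{app:G}

\subsection{Regularity in a General Domain}

Let $\mathcal R$ map the Robin datum $D_b\partial_n\eta+K\eta$ of a solution of $D_b\Delta\eta=(1+\tau_b\lambda)\eta$ to its boundary value. Let $\mathcal H=(-D_v\partial_\sigma^2+1+K+\tau_s\lambda)^{-1}$. Then $\cG^\lambda=(\mathcal H^{-1}-K^2\mathcal R)^{-1}$, and two uses of the resolvent identity give
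\[
\cG^\lambda=\mathcal H+K^2\mathcal H\bigl(\mathcal R+K^2\mathcal R\cG^\lambda\mathcal R\bigr)\mathcal H .
\]
By elliptic regularity, $\mathcal R$ gains one derivative on the Sobolev scale of $\partial\Omega$, while $\mathcal H$ and $\cG^\lambda$ gain two. The last term thus gains five derivatives, so its kernel is $C^2$. The kernel of $\mathcal H$ is explicit and has the form \eqref{reg}. These operators depend analytically on $\lambda$. After pulling back to a fixed domain they also depend smoothly on the parameter $\delta$ of \S\ref{sec:pert}.

\subsection{The Mixture Representation for the Disk}

The link between Dirichlet-to-Neumann symbols and complete Bernstein functions comes from Krein's theory of strings; see \cite{km}. Here it can be checked directly. For $\re\nu>0$ and $x>0$, Bessel's equation gives
\[
xI_\nu'(x)\overline{I_\nu(x)}=\int_0^x\Bigl(|I_\nu'(y)|^2+|I_\nu(y)|^2+\frac{\nu^2}{y^2}|I_\nu(y)|^2\Bigr)y\,dy .
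\]
The right side is nonzero, so $I_\nu(x)\ne0$. Divide by $|I_\nu(x)|^2$. It follows that $\Lambda$, as a function of $\xi^2$, is holomorphic on $\mathbb C\setminus(-\infty,0]$, is positive and continuous on $[0,\infty)$, and maps the upper half-plane into itself. The functions $K+\Lambda$, $K\Lambda/(K+\Lambda)$ and $1/g$ inherit these properties.

By \cite[Thms.~6.2 and 7.3]{ssv}, the reciprocal of such a function is a Stieltjes function. That is, it equals a nonnegative constant plus $\int_{[0,\infty)}(\xi^2+t)^{-1}d\rho(t)$ with $\rho\ge0$. For $g$, the limit $\xi^2g\to1/D_v$ shows that the constant is zero and that $\rho$ has mass $1/D_v$. Since $g(0)<\infty$, there is no atom at zero. If $\rho$ were a point mass, $1/g$ would be affine in $\xi^2$. This is impossible, because $K\Lambda/(K+\Lambda)$ is bounded and nonconstant. Summing the Fourier series in \eqref{g} gives \eqref{mix}.

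\section{Proof of the Linear Estimate}\label{app:lin}

For fixed $\eps$ both problems in Lemma \ref{l:lin} are Fredholm of index zero, so it suffices to prove the bounds. Suppose that $\|(\phi,\psi)\|+|\mathbf e|=1$ while $\|(f_1,f_2)\|\to0$, with $\mathbf e=0$ in case (a).

The activator equation bounds $\eps^2\phi''$. Along a subsequence, $\phi(\sigma_j+\eps y)\to v_j^\gamma\phi_j(y)$ in $C^1_{\rm loc}$ with $\phi_j\in L^1\cap L^\infty$, and $\mathbf e$ converges. The source inside $\cG^\lambda$ is bounded in $L^1$. Hence $\psi-f_2$ is uniformly Lipschitz, and we may assume that $\psi$ converges uniformly, with $\psi(\sigma_j)\to v_j\psi_j$.

Where all $|y_j|$ are large, $u^{m-1}$ and $u^{p-1}$ are uniformly small. The source therefore converges weakly to
\[
\sum_jS_j\Bigl(\frac m{\omega_m}\int w^{m-1}\phi_j-s\psi_j\Bigr)\delta_{\sigma_j}.
\]
In case (a) the limits solve \eqref{nlep}, and so vanish.

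In case (b) the first equation of \eqref{nlep} has $\lambda=0$ and the extra term $e_jw'$. Testing with $w'$ gives $e_j=0$. The orthogonality conditions then give $\phi_j=\gamma\psi_jw$. The second equation becomes $W_{SS}(S_j\psi_j)_j=0$, so the limits vanish again.

In both cases it follows that $\|\psi\|_\infty\to0$ and $\|u^{p-1}\phi\|\to0$. The operator $(1+\lambda-\eps^2\partial_\sigma^2)^{-1}$ is convolution with a kernel bounded in $L^1$. The activator equation therefore gives $\|\phi\|\to0$, which contradicts the normalization.

\section{Monotonicity of the Function \eqref{tJ}}\label{app:ineq}

Put $f=z\coth z$, which is strictly increasing, and write $\mathsf s=\sin^2\alpha$ and $\mathsf c=\cos^2\alpha$. Expanding the square in \eqref{dk} gives
\[
1-Q_\kappa=\frac{\mathsf s+\mathsf c\,(2\kappa z\tanh z-\kappa^2z^2)}\Delta .
\]
For $\kappa=0$ we have
\[
f\,(Q_0-1/r)=\Bigl(1-\frac1r\Bigr)f-\mathsf s\,\frac{2z}{\sinh2z}\Bigl(1+\frac{\mathsf c}\Delta\Bigr),
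\]
which is strictly increasing.

Now let $0\le\kappa\le1$ and $\mathsf c\le\min(\frac14,1-\frac1r)$. Then
\begin{equation}\label{split}
f\,(Q_\kappa-1/r)=\Bigl(1-\frac1r-\mathsf c\kappa^2\Bigr)f+\mathsf c\kappa^2f\Bigl(1+\frac{z^2}\Delta\Bigr)-P,\qquad
P=\frac{\mathsf s\,z\cosh z+2\mathsf c\kappa z^2\sinh z}{\sinh^3z+\mathsf s\sinh z}.
\end{equation}
The first term is nondecreasing. For the others we use the rule of Biernacki and Krzy\.z \cite{bk}: if two entire series have coefficients $A_n$ and $B_n>0$, and $A_n/B_n$ is strictly monotone, then their quotient is strictly monotone in the same sense on $(0,\infty)$. We apply it in the variable $z^2$, listing coefficients of $z^{2n+1}/(2n+1)!$.

For $P$ the coefficients are $A_n=(2n+1)(\mathsf s+4\mathsf c\kappa n)$ and $B_n=\frac34(9^n-1)+\mathsf s$. Here $A_0/B_0=1$ and $A_1/B_1\le(3+9\mathsf c)/(7-\mathsf c)\le7/9$. For $n\ge1$ we have $A_{n+1}/A_n\le10/3$ and $B_{n+1}/B_n>8$. So $P$ is strictly decreasing.

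For the middle term put $\tilde f=z^3\cosh z/\sinh^3z$. The coefficient ratios of $f+\tilde f=z\cosh z\,(\sinh^2z+z^2)/\sinh^3z$ are
\[
\frac{2n+1}3+\frac{4(2n+1)(2n)(2n-1)}{3(9^n-1)},\qquad n\ge1 .
\]
The second summand takes the values $1,1,5/13$ and then decreases while staying positive. It therefore never drops by as much as $2/3$ in one step. The ratios increase, and so does $f+\tilde f$. With the increasing function $h=\sinh^2z/\Delta\in(0,1)$ we have $f(1+z^2/\Delta)=f+h\tilde f$, and
\[
(f+h\tilde f)'=(1-h)f'+h(f+\tilde f)'+h'\tilde f>0 .
\]
Hence \eqref{split} is strictly increasing, as required.

\end{document}
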